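# Block maxima versus peaks over threshold: a sharp multivariate second order comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher, Volgushev and Zou gave conditions under which the multivariate second order conditions for peaks over threshold (POT) and block maxima (BM) imply each other. We determine exactly when one condition forces the other, with no smoothness assumption and no assumption on the rate function. For every stable tail dependence function we find all attainable pairs of second order parameters. We then extend the comparison to arbitrary marginal standardizations and identify an optimal one. Finally, we show that POT data and BM data each suffice to attain the better of the two estimation rates, and that this rate is minimax.

## 1. Setting and previous results

Let $d\ge2$. Vectors lie in $[0,\infty)^d$, scalar functions act on them coordinatewise, and $|x|=\max_jx_j$. Write $\|f\|_s=\sup_{|x|\le s}|f(x)|$. Put
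$$\varphi(s)=1-e^{-s},\qquad \ell=\varphi^{-1},\qquad F^g=g\circ F\circ g^{-1}.$$
For a copula $C$, let
$$F_p(x)=1-C(\mathbf 1-x),\qquad F_b(x)=-\log C(e^{-x})=F_p^{\ell}(x).$$

We assume that $C$ is attracted to a stable tail dependence function $L$. This means that $tF_p(x/t)\to L(x)$ as $t\to\infty$, and the convergence is automatically locally uniform. The possible limits are
$$L(x)=\mathbb E\max_j x_jZ_j,\qquad 0\le Z_j\le d,\quad \mathbb EZ_j=1;\tag{1}$$
see [14]. They are convex, monotone, homogeneous and Lipschitz. Put $\theta=L(\mathbf 1)$ and $C_\infty(u)=e^{-L(-\log u)}$. Since $|x|\le L(x)\le\theta|x|$, we have $\theta=1$ exactly when $L$ equals $L_\vee(x)=|x|$.

A continuous function $D$ *has the expansion* $(\alpha,S)$ if $0<\alpha(t)\to0$, $S\not\equiv0$, and
$$tD(x/t)/\alpha(t)\to S(x)\quad\text{locally uniformly on }[0,\infty)^d.$$
Then $S$ is continuous. If $S(x_0)\neq0$, then $\alpha(t)\sim tD(x_0/t)/S(x_0)$, so we always take $\alpha$ continuous. Moreover, $\alpha(\lambda t)/\alpha(t)\to\lambda S(x_0/\lambda)/S(x_0)$, which is positive for $\lambda$ near 1. Hence $\alpha$ is regularly varying with some index $\rho\le0$, and $S$ is homogeneous of degree $1-\rho$. We use the characterization theorem, the uniform convergence theorem and Potter's bounds for regular variation as in [2, Chapter 1].

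For $m\in\{p,b\}$, condition $(\mathrm{SO})_m$ says that $F_m-L$ has an expansion. Its index $\rho_m$ is the *second order parameter*. These are the conditions of Bücher, Volgushev and Zou [4]. By their equation (2.6), their BM limit function at $e^{-x}$ is $-C_\infty(e^{-x})S(x)$.

**Standing notation.** Let $\{m,m'\}=\{p,b\}$, with $\epsilon=+1$ if $m=p$ and $\epsilon=-1$ if $m=b$. When $(\mathrm{SO})_m$ holds with $(\alpha,S)$, put
$$a(t)=2t\alpha(t).$$
For $\tau>0$, define
$$D_{\tau,h}(x)=\frac{L(x+hx^{1+\tau})-L(x)}h,\qquad \Gamma_\tau^\pm=\lim_{h\to0\pm}D_{\tau,h}.$$

**The best previous result.** To my knowledge, this is [4, Theorem 2.6]. It assumes $(\mathrm{SO})_m$ and $a(t)\to c\in[0,\infty]$, and states:

- If $c=\infty$, then $(\mathrm{SO})_{m'}$ holds with $(\alpha,S)$.
- If $c=0$ and $L\ne L_\vee$, then $(\mathrm{SO})_{m'}$ holds if and only if $\Gamma_1^{-\epsilon}$ is continuous.
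- If $0<c<\infty$, $\Gamma_1^{-\epsilon}$ is continuous and $cS+\epsilon(L^2-\Gamma_1^{-\epsilon})\not\equiv0$, then $(\mathrm{SO})_{m'}$ holds.

For $L=L_\vee$, the authors remark that the implication holds when $t^2\alpha(t)\to\infty$. They leave undecided the cases of nonconvergent $a$, of faster rates when $L=L_\vee$, and of $0<c<\infty$ with a discontinuous derivative or a vanishing limit.

They also conclude that either method can attain a faster estimation rate than the other, depending on $C$. The univariate comparison is in [6] and is surveyed in [5]. A minimax bound for a POT-type class is due to Drees and Huang [7]. Bias correction within each method is studied in [8, 15].

## 2. New results

Call $L$ **regular** if, for all $i\ne j$, the function $s\mapsto L(se_i+e_j)$ is differentiable on $(0,\infty)\setminus\{1\}$. Equivalently, every bivariate Pickands function of $L$ is differentiable on $(0,1)\setminus\{1/2\}$.

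Lemma 6 shows that this bivariate condition is equivalent to continuity of either of $\Gamma_\tau^\pm$, and that the two then coincide. For regular $L$, put
$$Q_\tau=L^{1+\tau}-\Gamma_\tau^\pm,\qquad Q=\epsilon Q_1 .$$
Note that $Q_\tau(\mathbf 1)=\theta^{1+\tau}-\theta$.

**Theorem 1 (sharp transfer).** Suppose $(\mathrm{SO})_m$ holds with $(\alpha,S)$. Then $(\mathrm{SO})_{m'}$ holds in each of the following cases.

1. $L=L_\vee$ or $a(t)\to\infty$. The expansion is $(\alpha,S)$.
2. $L$ is regular, $a(t)\to c<\infty$ and $cS+Q\not\equiv0$. The expansion is $(1/(2t),\,cS+Q)$.
3. $L$ is regular, $S=\kappa Q$ for a constant $\kappa$, and $\liminf|1+\kappa a(t)|>0$. The expansion is $(|1+\kappa a(t)|/(2t),\,\pm Q)$, with the eventual sign of $1+\kappa a(t)$.

In every other case $(\mathrm{SO})_{m'}$ fails, unless the data $(L,\alpha,S)$ are *resonant*, meaning that
$$L\text{ is regular},\qquad S=\kappa Q,\qquad \liminf|1+\kappa a(t)|=0.$$
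For resonant data, $(\mathrm{SO})_{m'}$ fails for some copula with the same data. Thus **the data force $(\mathrm{SO})_{m'}$ if and only if one of 1–3 holds.**

Moreover, for every $C$ attracted to $L$, the function $F_b-L$ has exactly the same expansions as $F_p-L^\varphi=(C_\infty-C)(\mathbf 1-\cdot)$. Likewise, $F_p-L$ has exactly the same expansions as $F_b-L^\ell$.

This contains the theorem of [4] and addresses each case left undecided there.

**Theorem 2 (attainable rates).** Fix any $L$.

(a) For each $m$ and each positive regularly varying $\alpha\to0$, some copula attracted to $L$ satisfies $(\mathrm{SO})_m$ with rate $\alpha$.

(b) The pairs $(\rho_p,\rho_b)$ of copulas attracted to $L$ that satisfy both conditions are exactly the following.

| $L$ | Attainable pairs |
|---|---|
| $L_\vee$ | $(\rho,\rho)$ with $\rho\le0$ |
| not regular | $(\rho,\rho)$ with $-1\le\rho\le0$ |
| regular, $L\neq L_\vee$ | $(\rho,\rho)$ with $-1\le\rho\le0$, and $(\rho,-1)$, $(-1,\rho)$ with $\rho<-1$ |

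(c) Let $L\ne L_\vee$ be regular. The single resonant expansion $(1/(2t),-Q)$ in $(\mathrm{SO})_m$ is compatible with every regularly varying rate $o(1/t)$ in $(\mathrm{SO})_{m'}$.

So resonant second order data do not determine the other parameter. The next theorem shows what does.

A *gauge* is a nondecreasing function $g$ on some $[0,s_0)$ with $g(0)=0$ and $g(s)\sim s$. It is *invertible* if it is continuous and strictly increasing. Let $\delta(s)=F_p(s\mathbf 1)$, and define
$$\operatorname{ord}f=\sup\{\beta\ge0:f(x)=O(|x|^{1+\beta})\text{ as }x\to0\},$$
$$\beta(g)=\operatorname{ord}(g\circ F_p-L\circ g),\qquad \beta^\circ(g)=\operatorname{ord}(g\circ\delta-\theta g).$$
Clearly $\beta(g)\le\beta^\circ(g)$, and $\beta^\circ(g)$ depends only on the diagonal of $C$. For invertible $g$ we have $\beta(g)=\operatorname{ord}(F_p^g-L)$. In particular, $\beta(\mathrm{id})=-\rho_p$ and $\beta(\ell)=-\rho_b$ whenever these parameters exist.

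**Theorem 3 (optimal gauge and rigidity).** Suppose $\theta>1$ and $\beta^\circ(g)>0$ for some gauge $g$. Let $\eta(s)=\min\{r:\delta(r)=s\}$, with iterates $\eta^n$. Then
$$\sigma(s)=\lim_{n\to\infty}\theta^n\eta^n(s)$$
exists for small $s$ and is a gauge.

(a) For every gauge $g$,
$$\beta(g)=\min\{\beta(\sigma),\beta^\circ(g)\}=\min\{\beta(\sigma),\operatorname{ord}(g-\sigma)\}.$$

(b) Let $g$ be invertible with $0<\tau:=\beta(g)<\beta(\sigma)$, and put $J(u)=F_p^g(u\mathbf 1)-\theta u$. Then $F_p^g-L$ has an expansion if and only if $L$ is regular and one of $\pm J$ is positive near 0 and regularly varying at 0. The limit function is then a multiple of $Q_\tau$.

Part (a) needs no second order condition. Since $\operatorname{ord}(\ell-\mathrm{id})=1$, it contains the rule $\rho_b=\max(\rho_p,-1)$ for $\rho_p\neq-1$, and it also gives the exponent in the resonant case. Part (b) reduces the second order condition in a suboptimal gauge to regularity of $L$ and a univariate condition.

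For the statistical result, let $0<s\le1/(2d)$ and put
$$\Delta_m(s)=\sup_{0<|x|\le s}\frac{|F_m(x)-L(x)|}{|x|},\qquad\Delta=\min(\Delta_p,\Delta_b).$$
We observe $n\ge2d$ i.i.d. vectors with continuous margins and copula $C$. In Theorem 4 and its proof, $K$ denotes constants depending only on $d$. The estimators use only ranks and are themselves stable tail dependence functions.

**Theorem 4 (both methods attain the better rate).**

(a) Let $r\in[2d,n]$ be an integer. There is an estimator that uses only the block maxima of size $r$, and another that uses only the observations among the top $n/r$ in some coordinate, each satisfying, for all $C$,
$$\mathbb E\|\hat L-L\|_1\le K\{\sqrt{r/n}+\Delta(1/r)\}.$$

(b) Let $\beta,B>0$. For each $m$, the minimax risk over the class $\{C:\Delta_m(s)\le Bs^\beta\text{ for all }s\le1/(2d)\}$ has order $n^{-\beta/(1+2\beta)}$. Each estimator in (a) attains this order on both classes simultaneously.

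(c) For each $z\ge1$ there is an estimator, requiring no knowledge of $C$, such that with probability at least $1-Ke^{-z}\log n$,
$$\|\hat L-L\|_1\le K\inf_{1/n\le s\le1/(2d)}\Big\{\sqrt{z/(ns)}+\Delta(s)\Big\}.$$

In [4], as here, the two methods are defined by the data they use. The gap between $n^{-1/3}$ and $n^{-2/5}$ found in [4, Section 4] is therefore a feature of the two estimators compared there: both methods attain $n^{-2/5}$ in those examples. Taking $z$ of order $\log\log n$ in (c) gives adaptation at an iterated-logarithm cost. I do not claim that this cost is necessary.

## 3. Two lemmas

**Lemma 5.** Let $g\in\{\ell,\varphi\}$. Let $F,G$ be continuous and nonnegative near the origin, with $F(0)=G(0)=0$. Then $F-G$ and $F^g-G^g$ have the same expansions.

*Proof.* Put $y_t=tg^{-1}(x/t)$, which tends to $x$ locally uniformly. Since $g'$ is continuous and $g'(0)=1$, the mean value theorem gives, locally uniformly,
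$$t(F^g-G^g)(x/t)=(1+o(1))\,t(F-G)(y_t/t).\tag{2}$$
Divide by $\alpha(t)$ and use the continuity of $S$. For the converse, replace $g$ by $g^{-1}$. ∎

The error in (2) is multiplicative, so the lemma applies however fast $\alpha$ decays.

**Lemma 6.** Fix $\tau>0$. The functions $D_{\tau,h}$ are locally uniformly bounded as $h\to0$, and the limits $\Gamma_\tau^\pm$ exist. If $L$ is regular, these limits coincide and are continuous, and the convergence is locally uniform. Otherwise both limits are discontinuous.

*Proof.* Boundedness follows from the Lipschitz property. By convexity, $D_{\tau,h}$ is nondecreasing in $h$. So the limits exist, $\Gamma_\tau^+$ is upper semicontinuous, and $\Gamma_\tau^-$ is lower semicontinuous.

Let $f(s)=L(se_i+e_j)$. By (1), the jump of $f'$ at $s$ is $\mathbb E[Z_i;\,sZ_i=Z_j]$. Thus regularity means that
$$\mathbb P(sZ_i=Z_j>0)=0\qquad\text{for all } i\neq j,\ s\ne1.$$
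For fixed $x$, the function $h\mapsto\max_jx_jZ_j(1+hx_j^\tau)$ is differentiable at 0 unless $x_iZ_i=x_jZ_j>0$ for some pair with $x_i\ne x_j$. If $L$ is regular, this event is null, and dominated convergence gives $\Gamma_\tau^+=\Gamma_\tau^-$. The common limit is continuous by the two semicontinuity properties. Dini's theorem gives local uniformity.

Now suppose $f$ has a kink at some $s_0\ne1$. Wherever $f$ is differentiable, homogeneity gives
$$\Gamma_\tau^\pm(se_i+e_j)=f(s)+s(s^\tau-1)f'(s).$$
Along such points, the left and right limits at $s_0$ differ. ∎

## 4. Perturbing a copula

Let $\mathbf 1-V$ have distribution function $C$, let $\mu$ be the law of $V$, and let $R=\min_jV_j$. The density of $R$ is at most $d$. With $A_x=\{v:v_j\le x_j\text{ for some }j\}$, we have $F_p(x)=\mu(A_x)$.

For measurable $w:[0,1]\to[0,1]$, define the measure $\nu(\cdot)=\mathbb E[w(R);V\in\cdot\,]$, so that $\nu\le\mu$. Let $\nu'$ be the comonotone measure with the same margins as $\nu$. Then $\mu-\nu+\nu'$ is a probability measure with uniform margins. It defines a copula $\tilde C$ with $\tilde F_p=F_p-W$, where
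$$W(x)=\nu(A_x)-\max_j\nu(A_{x_je_j}),\qquad 0\le W(x)\le d|x|\sup_{s\le|x|}w(s).\tag{3}$$

Suppose that $w(s)=\alpha(1/s)$ for small $s>0$, where $\alpha\to0$ is regularly varying with index $-\beta$. Potter's bounds and dominated convergence give, for every $T$,
$$\int_0^T\Big|\frac{w(y/t)}{\alpha(t)}-y^\beta\Big|\,dy\to0.\tag{4}$$

**Lemma 7.** For this $w$, if $\theta>1$, then $W$ has an expansion with rate $\alpha$.

*Proof.* By (4) and the density bound, uniformly for $|x|\le T$,
$$t\nu(A_{x/t})/\alpha(t)=t\,\mathbb E[(tR)^\beta;\,tV\in A_x]+o(1).$$
If $\beta=0$, this converges uniformly to $N(x):=L(x)$. If $\beta>0$, Fubini's theorem turns the expectation term into
$$\int_0^T\beta y^{\beta-1}\,t\{F_p((x\vee y\mathbf 1)/t)-F_p(y\mathbf 1/t)\}\,dy,$$
which converges uniformly to
$$N(x):=\int_0^{|x|}\beta y^{\beta-1}\{L(x\vee y\mathbf 1)-\theta y\}\,dy.$$
Hence $tW(x/t)/\alpha(t)\to N(x)-\max_jN(x_je_j)$ locally uniformly.

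This limit is positive at $\mathbf 1$. Indeed, $N(\mathbf 1)-N(e_j)$ equals $\theta-1$ if $\beta=0$. Otherwise it equals
$$\int_0^1\beta y^{\beta-1}\{\theta-L(e_j\vee y\mathbf 1)\}\,dy,$$
where the term in braces is nonnegative and tends to $\theta-1$ as $y\to0$. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

The last assertion of the theorem follows from Lemma 5, because $(L^\varphi)^\ell=(L^\ell)^\varphi=L$.

Let $g=\ell$ if $m=p$ and $g=\varphi$ if $m=b$. Then $F_{m'}=F_m^g$ and $g(s)=s+\epsilon s^2/2+O(s^3)$. Put $E_t(x)=tF_{m'}(x/t)-L(x)$. Applying Lemma 5 to $F_m^g-L^g$ gives, locally uniformly,
$$2tE_t=a(t)\{S+o(1)\}+q_t,\qquad q_t(x):=2t\{tL^g(x/t)-L(x)\}.\tag{5}$$
As in [4], Taylor expansion of $g$ and $g^{-1}$ and the Lipschitz property of $L$ give, locally uniformly,
$$q_t=\epsilon\{L^2-D_{1,-\epsilon/(2t)}\}+O(1/t).\tag{6}$$

**Sufficiency.** If $L=L_\vee$, then $L^g=L$ and $q_t=0$. In general $q_t$ is locally bounded. This proves case 1.

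If $L$ is regular, then $q_t\to Q$ locally uniformly by Lemma 6. This proves case 2.

In case 3, (5) reads
$$2tE_t=(1+\kappa a(t))Q+o(1+a(t)).\tag{7}$$
Since $\kappa\ne0$, the hypothesis gives $1+a(t)=O(|1+\kappa a(t)|)$. By continuity, $1+\kappa a(t)$ eventually has constant sign. This proves case 3.

**Necessity.** Suppose that case 1 fails and that $(\mathrm{SO})_{m'}$ holds with $(\alpha',S')$.

If $t_n\to\infty$ and $c_nE_{t_n}$ has a finite pointwise limit, then that limit is a multiple of $S'$. To see this, evaluate at a point where $S'\ne0$, which shows that $c_n\alpha'(t_n)$ converges.

Since $a(t)\not\to\infty$, it has a finite limit point $c$. By (5) and (6), the function $cS+\epsilon(L^2-\Gamma_1^{-\epsilon})$ is a multiple of $S'$, and hence continuous. By Lemma 6, $L$ is regular. Also $Q\not\equiv0$, because $\theta>1$.

If $S$ is a multiple of $Q$, we are in case 3 or the data are resonant. Otherwise $S$ and $Q$ are linearly independent. For each limit point $c\in[0,\infty]$ of $a$, the function $(cS+Q)/(1+c)$, read as $S$ when $c=\infty$, is a nonzero multiple of $S'$. Different values of $c$ give nonproportional functions. So $a$ has only one limit point, and case 2 holds.

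**Resonant data.** Here $\theta>1$, since $Q\equiv0$ for $L_\vee$. Also $\alpha$ has index $-1$, since $S=\kappa Q$ is homogeneous of degree 2.

Choose $t_n\to\infty$ with $1+\kappa a(t_n)\to0$. Then $\alpha(t_n)\asymp1/t_n$, and (7) gives $\|E_{t_n}\|_2=o(1/t_n)$. Choose $w_n>0$ with
$$\|E_{t_n}\|_2=o(w_n),\qquad w_n=o(1/t_n).$$
Let $\gamma=(\theta-1)/(2d)$. Pass to a subsequence along which $t_n\ge1$, $t_{n+1}>t_n/\gamma$, $w_n\le1$ decreases, and $w_{n+1}/w_n\to0$. Apply the construction of Section 4 with $w=w_n$ on $(\gamma/t_n,1/t_n]$ and $w=0$ elsewhere.

By regular variation, $w(s)=o(\alpha(1/s))$ and $\sup_{u\ge t/T}\alpha(u)=O(\alpha(t))$. So (3) gives $tW(x/t)=o(\alpha(t))$ locally uniformly. By (2), $\tilde C$ satisfies $(\mathrm{SO})_m$ with the same data as $C$.

For $|x|\le\gamma$, (3) gives $t_nW(x/t_n)\le dw_{n+1}=o(w_n)$. On the other hand,
$$t_nW(\mathbf 1/t_n)\ge w_n\{t_nF_p(\mathbf 1/t_n)-1-d\gamma\}=w_n\{(\theta-1)/2+o(1)\}.$$
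Let $\tilde E_t$ be the analogue of $E_t$ for $\tilde C$. These estimates, together with (2) when $m'=b$, show that
$$\|\tilde E_{t_n}\|_\gamma=o(w_n),\qquad \liminf\|\tilde E_{t_n}\|_2/w_n>0.$$
If $\tilde C$ satisfied $(\mathrm{SO})_{m'}$ with index $\rho$, the ratio of these two norms would tend to $(\gamma/2)^{1-\rho}>0$. So it does not. ∎

### Proof of Theorem 2

(a) First suppose $\theta>1$. We start from a copula with $F_m=L$ near the origin. For $m=b$, take $C_\infty$.

For $m=p$, we use a generalized Pareto copula, as in [1]. Let $U$ be uniform and independent of $Z$ in (1). Put $V_j=U/Z_j$ if this is at most $1/d$, and otherwise draw $V_j$ uniformly from $(1/d,1)$. The margins are uniform, and $F_p(x)=\mathbb P(U\le\max_jx_jZ_j)=L(x)$ for $|x|\le1/d$.

Now perturb this copula as in Lemma 7. By that lemma and Lemma 5, $\tilde F_m-L$ has an expansion with rate $\alpha$.

If $L=L_\vee$, start from $V=(U,\dots,U)$ and use the same $w$. This time let $\nu'$ make coordinates $2,\dots,d$ equal to each other and countermonotone to coordinate 1. For small $x$,
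$$\tilde F_p(x)=|x|+\int_0^{y}w(s)\,ds,\qquad y=\min\Big(x_1,\max_{j\ge2}x_j\Big).$$
By (4), $(\mathrm{SO})_p$ holds with rate $\alpha$ and limit $y^{1+\beta}/(1+\beta)$. Case 1 of Theorem 1 gives the same for $(\mathrm{SO})_b$.

(b) Suppose both conditions hold. If $L=L_\vee$, or if either parameter exceeds $-1$, case 1 makes the parameters equal. If $L\ne L_\vee$ and $\rho_m<-1$, then $a\to0$, and Theorem 1 forces $L$ to be regular and $\rho_{m'}=-1$. So only the listed pairs occur.

Each listed pair is obtained from (a) and case 1 or 2. For $(0,0)$ use $\alpha(t)=1/\log t$, for $(-1,-1)$ use $\alpha(t)=(\log t)/t$, and otherwise use $\alpha(t)=t^\rho$.

(c) Apply (a) to $m'$. Then apply case 2 with $c=0$ and the roles of $m$ and $m'$ exchanged. ∎

**Examples with nonconvergent $a$.** Let $d=2$, $m=p$ and $L=x_1+x_2$, so that $Q=2x_1x_2$.

- For $\alpha(t)=(2+\sin\log\log t)/t$, the construction in (a) gives $S=-\min(x_1,x_2)^2/2$. Thus $(\mathrm{SO})_b$ fails, although $L$ is linear.
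- Take an Archimedean generator with $\psi'(0)=-1$ and $\psi''(s)=3+\sin\log\log(1/s)$ near 0. Then $S=-Q$ and $a(t)=3+\sin\log\log t$. Thus $(\mathrm{SO})_b$ holds by case 3.

## 6. Proof of Theorem 3

The definition of $\sigma$ is Koenigs' linearization [11], applied to the diagonal of the copula. We have $\delta(\eta(s))=s$ and $\eta(s)/s\to1/\theta$.

(a) Let $g$ be a gauge and $0<\beta<\beta^\circ(g)$. Choose $q\in(1/\theta,1)$ with $\theta q^{1+\beta}<1$. For small $s$, the points $s_n=\eta^n(s)$ satisfy $s_n\le q^ns$. Therefore, for a constant $B$,
$$|\theta^ng(s_n)-\theta^{n+1}g(s_{n+1})|=\theta^n|(g\circ\delta-\theta g)(s_{n+1})|\le B(\theta q^{1+\beta})^ns^{1+\beta}.$$
So $\theta^ng(s_n)$ converges to a limit of the form $g(s)+O(s^{1+\beta})$. Since $g(s_n)/s_n\to1$, this limit is $\sigma(s)$, whichever $g$ was used. It is nondecreasing because $\eta$ is. Thus $\sigma$ is a gauge, and for every gauge $g$,
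$$\operatorname{ord}(g-\sigma)\ge\beta^\circ(g)\ge\beta(g).\tag{8}$$

Since $L$ is Lipschitz and $F_p(x)\le d|x|$, any two gauges satisfy
$$\beta(g_1)\ge\min\{\beta(g_2),\operatorname{ord}(g_1-g_2)\}.$$
With (8), this gives first $\beta(\sigma)\ge\beta(g)$, and then
$$\beta(g)\ge\min\{\beta(\sigma),\operatorname{ord}(g-\sigma)\}\ge\min\{\beta(\sigma),\beta^\circ(g)\}\ge\beta(g).$$

(b) Write $F=F_p^g$ and $\Phi=\sigma\circ g^{-1}$. Suppose that $\alpha$ is regularly varying with index $-\tau$ and that $tJ(1/t)/\alpha(t)\to c\in\mathbb R$. Put $c'=c/(\theta^{1+\tau}-\theta)$. We claim that, locally uniformly,
$$\frac{tF(x/t)-L(x)}{\alpha(t)}=c'\{L(x)^{1+\tau}-D_{\tau,-c'\alpha(t)}(x)\}+o(1),\tag{9}$$
where the right side means $o(1)$ if $c=0$.

Let $u_n=g(\eta^n(g^{-1}(u)))$. Then $J(u_{n+1})=u_n-\theta u_{n+1}$ and $\theta^nu_n\to\Phi(u)$, so
$$\Phi(u)-u=-\sum_{n\ge0}\theta^nJ(u_{n+1}).$$
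Divide by $u\alpha(1/u)$ and let $u\to0$. Since $u_n/u\to\theta^{-n}$, the $n$th summand tends to $c\,\theta^n\theta^{-(n+1)(1+\tau)}$.

Choose $q>1/\theta$ with $\theta q^{1+\tau/2}<1$. For small $u$ we have $u_n\le q^nu$, so Potter's bounds dominate the $n$th summand by a constant times $(\theta q^{1+\tau/2})^n$. Summing the limits gives
$$\Phi(u)=u-(c'+o(1))\,u\alpha(1/u).$$
Since $\alpha$ has negative index, the uniform convergence theorem yields, uniformly for bounded $y\ge0$,
$$t\Phi(y/t)=y-c'\alpha(t)y^{1+\tau}+o(\alpha(t)).$$
Because $\beta(\sigma)>\tau$, we also have $t\Phi(F(x/t))=L(t\Phi(x/t))+o(\alpha(t))$ locally uniformly. Substitute the preceding formula on both sides, and use $tF(x/t)\to L(x)$ and the Lipschitz property of $L$. This proves (9).

Now suppose $F-L$ has an expansion $(\alpha,S)$. Its index is $-\tau$, and (9) applies with $c=S(\mathbf 1)$. Since $S\not\equiv0$, we have $c\ne0$, so $J$ has the stated property. Continuity of $S$ makes one of $\Gamma_\tau^\pm$ continuous. By Lemma 6, $L$ is regular and $S=c'Q_\tau$.

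Conversely, suppose $L$ and $J$ have the stated properties. By (a), $\operatorname{ord}J=\beta^\circ(g)=\tau$. Apply (9) with $\alpha(t)=t|J(1/t)|$ and use Lemma 6. ∎

**Application to Archimax copulas.** Let $C=\psi\circ L_0\circ\psi^{-1}$, with $\bar\psi(s):=1-\psi(s)\sim cs^\lambda$ and $L_0\neq L_\vee$. Then $L(x)=L_0(x^{1/\lambda})^\lambda$. The gauge $g_0=c(\bar\psi^{-1})^\lambda$ satisfies $g_0\circ F_p=L\circ g_0$, so $\beta(\sigma)=\infty$. Theorem 3(b) therefore gives necessary and sufficient conditions for $(\mathrm{SO})_m$ with $\rho_m<0$. Proposition 3.1 of [4] gives sufficient conditions, and assumes that $L_0$ has continuous partial derivatives.

## 7. Proof of Theorem 4

Let $G(x)=1-C(e^{-x})$, so that $G=F_p\circ\varphi=\varphi\circ F_b$. Call $L\circ\varphi$ and $\varphi\circ L$ the two *models* of $L$. They satisfy
$$\|G-L\circ\varphi\|_s\le s\Delta_p(s),\qquad\|G-\varphi\circ L\|_s\le s\Delta_b(s).\tag{10}$$
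The key point is that a well-fitting model identifies $L$, even if it is of the wrong type.

**Lemma 8.** Let $0<s\le1/(2d)$, and let $M_1,M_2$ be models of $L_1,L_2$. If $\|M_1-M_2\|_s\le\zeta s$, then $\|L_1-L_2\|_1\le20\zeta$.

*Proof.* For models of the same type, the bound holds with $2\zeta$, because $\varphi(s)\ge s/2$ and $\varphi'\ge1/2$ on $[0,ds]$.

Now let $M_1=L_1\circ\varphi$ and $M_2=\varphi\circ L_2$. Put $\theta_i=L_i(\mathbf 1)$ and $H(r)=\theta_2\varphi(r)-\varphi(\theta_2r)$. Then
$$H'(r)=\theta_2r\int_1^{\theta_2}e^{-ur}\,du\ge0.$$
For $r\le s$, this gives $H'(r/2)\le\frac12e^{1/4}H'(r)$. Hence $H(s/2)\le\frac14e^{1/4}H(s)\le H(s)/3$.

On the diagonal, the hypothesis says that
$$|(\theta_1-\theta_2)\varphi(r)+H(r)|\le\zeta s\qquad(r\le s).$$
Eliminate $\theta_1-\theta_2$ between $r=s$ and $r=s/2$. Since $\varphi(s)/\varphi(s/2)\le2$, we obtain $H(s)/3\le3\zeta s$.

We next show that
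$$0\le L_2(\varphi(x))-\varphi(L_2(x))\le H(s)\qquad(0<|x|\le s).\tag{11}$$
For the lower bound, concavity gives $\varphi(x_j)\ge x_j\varphi(L_2(x))/L_2(x)$; now apply $L_2$.

For the upper bound, represent $L_2$ as in (1). Let $I$ be the first index maximizing $\varphi(x_j)Z_j$, and put $p_j=\mathbb E[Z_j;I=j]$. Then $\sum p_j\le\theta_2$ and $\sum p_jx_j\le L_2(x)$. Jensen's inequality with weights $p_j/\theta_2$, and any remaining weight at 0, gives
$$L_2(\varphi(x))=\sum_jp_j\varphi(x_j)\le\theta_2\varphi(L_2(x)/\theta_2).$$
So the difference in (11) is at most $H(L_2(x)/\theta_2)\le H(s)$.

It follows that $\|L_1\circ\varphi-L_2\circ\varphi\|_s\le10\zeta s$, and the same-type bound finishes the proof. ∎

Rank each coordinate of the sample from the top, with ranks $\mathrm{rk}_{ij}$, and let
$$\hat F(x)=n^{-1}\#\{i:\mathrm{rk}_{ij}\le nx_j\text{ for some }j\}.$$
Bounds like the next one are known; see [9], and [3] for recent refinements. We include a proof of the form we need.

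**Lemma 9.** There is $K_0\ge d$, depending only on $d$, such that for every copula and all $n\ge1$, $s\in[1/n,1]$ and $z\ge1$,
$$\mathbb P\big(\|\hat F-F_p\|_s>K_0\sqrt{zs/n}\big)\le K_0e^{-z}.$$

*Proof.* If $z>ns$, use $\|\hat F-F_p\|_s\le ds$. So assume $z\le ns$. Let $V_1,\dots,V_n$ be the observations transformed by their marginal survival functions, and put $F_n(x)=n^{-1}\#\{i:V_i\in A_x\}$.

The count $N=nF_n(s\mathbf 1)$ is binomial with mean at most $dns$. By Bernstein's inequality, $|N-\mathbb EN|\le K\sqrt{nsz}$ outside an event of probability at most $2e^{-z}$. In that case $N\le Kns$.

Kiefer's inequality [10] states that the empirical distribution function of $N$ i.i.d. vectors in $\mathbb R^d$ has uniform error exceeding $\sqrt{z/N}$ with probability at most $Ke^{-z}$. The sets $A_x$ are complements of orthants. So we may apply it, conditionally on $N$, to the points in $A_{s\mathbf 1}$. Outside an event of probability at most $Ke^{-z}$, we get
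$$n\|F_n-F_p\|_s\le\sqrt{Nz}+|N-\mathbb EN|\le K\sqrt{nsz}.$$

For each $j$, the sets $\{i:\mathrm{rk}_{ij}\le nx_j\}$ and $\{i:V_{ij}\le x_j\}$ are nested. Therefore, for $|x|\le s$,
$$|\hat F(x)-F_n(x)|\le\sum_j\big|\lfloor nx_j\rfloor/n-F_n(x_je_j)\big|\le d/n+d\|F_n-F_p\|_s.$$
Since $1/n\le\sqrt{zs/n}$, the lemma follows. ∎

**Proof of (a).** Put $s=1/r$. Given an estimator $\hat G$ of $G$, choose a model $\hat M$ of either type that minimizes $\|\hat G-\hat M\|_s$, and let $\hat L$ be its stable tail dependence function. A minimizer exists because the functions (1) form a compact set. The choice is measurable because the ranks take finitely many values. By (10) and Lemma 8,
$$\|\hat L-L\|_1\le40\{r\|\hat G-G\|_s+\Delta(s)\}.$$

For POT data, take $\hat G=\hat F\circ\varphi$. Lemma 9 gives $r\,\mathbb E\|\hat G-G\|_s\le K\sqrt{r/n}$.

The $\lfloor n/r\rfloor$ block maxima are i.i.d. with copula $C_r(u)=C(u^{1/r})^r$. Lemma 9, applied to them with $s=1$, gives a rank-based estimator $\hat C_r$ with $\mathbb E\|\hat C_r-C_r\|_1\le K\sqrt{r/n}$. For $|x|\le1$,
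$$G(x/r)=1-C_r(e^{-x})^{1/r},\qquad C_r(e^{-x})\ge(1-d/r)^r\ge e^{-2d}.$$
Define $\hat G(x/r)=1-\max\{\hat C_r(e^{-x}),e^{-2d}\}^{1/r}$. The mean value theorem gives $r\|\hat G-G\|_s\le e^{2d}\|\hat C_r-C_r\|_1$. ∎

**Proof of (b).** For the upper bound, take $r=\lceil n^{1/(1+2\beta)}\rceil$ in (a).

For the lower bound it suffices to treat $d=2$, since the second coordinate can be repeated. Let $L_\lambda(x)=x_1+x_2-\lambda\min(x_1,x_2)$, with $\lambda$ near $1/2$. We choose laws $\mu_\lambda$ for $V$ such that $F_m=L_\lambda$ on $[0,1/4]^2$.

- For $m=b$, use the copula $\min(u_1,u_2)\max(u_1,u_2)^{1-\lambda}$. It has density $(1-\lambda)\max(u_1,u_2)^{-\lambda}$ off the diagonal and mass $\lambda u^{1-\lambda}\,du$ on it.
- For $m=p$, give weight $\lambda$ to the uniform law on the diagonal. Give weight $1-\lambda$ to the density equal to $0$ on $[0,1/3]^2$, to $3/4$ on $(1/3,1]^2$, and to $3/2$ elsewhere.

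In both cases, $\mu=\mu_{1/2}$ dominates $3/8$ times Lebesgue measure outside $[0,1/2)^2$. For small $s,\zeta>0$, let $\xi$ be the restriction of $\mu_{1/2+\zeta}-\mu$ to $[0,s]^2$. The formulas above give $|\xi|\le K\zeta\mu$. Let $\xi_1,\xi_2$ be the margins of $\xi$, let $\pi$ be the uniform law on $[1/2,1]$, and put
$$\mu'=\mu+\xi-\xi_1\otimes\pi-\pi\otimes\xi_2+\xi([0,s]^2)\,\pi\otimes\pi.$$
This measure has uniform margins. Moreover, $|d\mu'/d\mu-1|$ is at most $K\zeta$ on $A_{s\mathbf 1}$ and at most $K\zeta s$ elsewhere. Hence $\mu'$ is a probability measure with
$$\chi^2(\mu',\mu)\le K\zeta^2s,\qquad \|\mu'-\mu\|_{\mathrm{TV}}\le K\zeta s.$$
Its function $F_m'$ equals $L_{1/2+\zeta}$ on $[0,s]^2$. For $s\le|x|\le1/4$, the total variation bound gives $|F_m'(x)-L_{1/2+\zeta}(x)|\le K\zeta|x|$.

Take $s=n^{-1/(1+2\beta)}$ and $\zeta=cs^\beta$ with a small constant $c>0$. Both copulas then lie in the class. Their limits are at distance $\zeta$, and the $\chi^2$ divergence between the two samples is at most $e^{Kc^2}-1$. Le Cam's two-point bound [13, Chapter 2] shows that the minimax risk is at least a constant times $\zeta$. ∎

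**Proof of (c).** We use a variant of Lepski's method [12]. Let $\mathcal S$ consist of the numbers $2^i/n\le1/(2d)$ with $i\ge0$, and put $\omega(s)=K_0\sqrt{z/(ns)}$ and $\hat G=\hat F\circ\varphi$. Say that a model $M$ *fits up to* $s\in\mathcal S$ if
$$\|\hat G-M\|_{u}\le2u\,\omega(u)\qquad\text{for all }u\in\mathcal S\text{ with }u\le s.$$
Every model fits up to $1/n$. Choose a model $\hat M$ that fits up to the largest possible $s$, and let $\hat L$ be its stable tail dependence function.

By Lemma 9, with probability at least $1-K_0e^{-z}\log_2n$, we have $\|\hat G-G\|_u\le u\,\omega(u)$ for all $u\in\mathcal S$. Work on this event.

Let $s^*$ be the largest point of $\mathcal S$ with $\Delta(s^*)\le\omega(s^*)$. It exists because $\Delta_p\le d\le\omega(1/n)$. Each $\Delta_m$ is nondecreasing and $\omega$ is decreasing. So, by (10), one model $M$ of the true $L$ fits up to $s^*$. Then $\hat M$ also fits up to $s^*$, and $\|\hat M-M\|_{s^*}\le4s^*\omega(s^*)$. Lemma 8 gives
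$$\|\hat L-L\|_1\le80\,\omega(s^*).$$

Finally, let $s\in[1/n,1/(2d)]$. If $s<2s^*$, then $\omega(s^*)\le\sqrt2\,\omega(s)$. Otherwise $2s^*\in\mathcal S$, and
$$\omega(s^*)=\sqrt2\,\omega(2s^*)<\sqrt2\,\Delta(2s^*)\le\sqrt2\,\Delta(s).$$
This proves (c). ∎
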